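\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.0cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\f}[1]{\mathbb{F}_{#1}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\CCZ}{\mathsf{CCZ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Generalizations of the $\kappa$-function in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The only known almost perfect nonlinear (APN) permutation in even dimension is
$\CCZ$-equivalent to the $\kappa$-function and to a butterfly with two branches over
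$\f{8}$. Its generalizations in two variables over a finite field $\LL$ are well
understood. We prove a nonexistence theorem in any number of variables. In even
dimension, if $\LL$ is large compared with the degree and the number of variables,
then a quadratic map $\LL^t\to\LL^t$ cannot be APN once a single component is a
balanced nonsingular form of leading type. Over such fields this excludes butterflies
with Gold S-boxes on any even number of branches, with an arbitrary second half of
the same type. We also exclude butterflies whose S-boxes are the triprojective APN
permutations of G\"olo\u{g}lu and K\"olsch. All bounds are explicit.
\end{abstract}

\maketitle

\section{Introduction}

Whether $\f{2}^n$ has an almost perfect nonlinear (APN) permutation for some even
$n>6$ is a central open problem on cryptographic functions (see \cite{Bellini} for
recent work). The example with $n=6$ was obtained in \cite{BDMW} from a quadratic
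function $\kappa$ by $\CCZ$-equivalence, and Carlet \cite{Carlet} listed the
generalization of $\kappa$ among the open questions of the area. Two of its features
have been used for this purpose. It has the \emph{subfield property} with respect to
$\f{8}$, and it is equivalent to a \emph{butterfly} \cite{PUB}, a function each half
of which is the sum of the outputs of two APN permutations, called its S-boxes.

In two variables neither feature leads to a new APN permutation. The butterflies with
Gold S-boxes are APN only for $n=6$ \cite{CDP,CPT,LTYW}. G\"olo\u{g}lu
\cite{Gologlu}, extending \cite{CL}, proved that the $(q,q)$-biprojective APN
functions on $\LL\times\LL$ are the Gold functions and $\kappa$. These proofs depend on
having exactly two variables over $\LL$, through univariate projective polynomials
and the projective line. In the meantime, passing to three variables has produced
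new APN permutations in odd dimension \cite{BS,GK}, and constructions in more
variables are asked for in \cite{BS}. It is therefore natural to try to generalize
$\kappa$ with more branches, with linear layers that are defined only over a subfield,
or with the new permutations as S-boxes. We show that these attempts fail over large
fields.

Throughout, $\LL=\f{2^l}$, $Q=2^l$, $q=2^k$ with $k\ge1$, and $\tr$ is the absolute
trace of $\LL$. Vectors are columns, and $x^{(r)}$ is the coordinatewise $r$-th power
of $x$. For $J\ge 1$ and $e\ge0$, we say that a map on $\LL^t$ has
\textbf{type $(q,J,e)$} if its coordinates are $\LL$-linear combinations of the monomials
\[
\bigl(x_i x_j^{q^h}\bigr)^{2^u},\qquad 1\le i,j\le t,\quad 0\le h\le J,\quad 0\le u\le e .
\]
Every quadratic function has some type, up to affine terms. A map is
\textbf{$q$-semiquadratic} if each coordinate has the form $x^TMx^{(q)}$. Such a map
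has type $(q,1,0)$ and has the subfield property. For $t=2$ these are the
$(q,q)$-biprojective functions.

\begin{theorem}\label{thm_main}
Let $t\ge2$, let $tl$ be even and $J$ odd, and let $F:\LL^t\to\LL^t$ have type
$(q,J,e)$ with $l\ge 16\,t\max(e,kJ)$. If $F$ has a balanced component of the form
\[
x\mapsto\tr\bigl(x^TMx^{(q^J)}\bigr),\qquad M\in\GL(t,\LL),
\]
then $F$ is not APN.
\end{theorem}

The next theorem concerns butterflies. We write $\times$ for the cross product on $\LL^3$.

\begin{theorem}\label{thm_butterfly}
Let $l$ be odd. None of the following functions is APN.
\begin{enumerate}
\item The functions
\[
F(x_1,\dots,x_r)=\Bigl(\sum_{j=1}^r\Lambda_j\bigl(x_j^{q^J+1}\bigr),\ G(x_1,\dots,x_r)\Bigr)
\]
on $\KK_1\times\dots\times\KK_r\cong\LL^t$, where $r$ is even, $J$ is odd, each
$\KK_j$ is an extension of $\LL$ of odd degree, and $l\ge16\,t\max(e,kJ)$. Here
$1\le s\le t$, the maps $\Lambda_j:\KK_j\to\LL^s$ are surjective and given in
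$\LL$-coordinates by linearized polynomials of degree at most $2^e$, and
$G:\LL^t\to\LL^{t-s}$ is any map of type $(q,J,e)$.
\item The functions
\[
F(x,y)=\bigl(P_1(x)+\Lambda P_2(y),\ G(x,y)\bigr)
\]
on $\LL^3\times\LL^3$, where $l\ge96k$, $\Lambda\in\GL(3,\LL)$, each
$P_i(w)=w\times C_iw^{(q)}$ with $C_i\in\GL(3,\LL)$ is an APN permutation of $\LL^3$,
and $G:\LL^6\to\LL^3$ is any $q$-semiquadratic map.
\end{enumerate}
\end{theorem}

For a $q$-semiquadratic map $F$, write $b\cdot F(x)=x^TM(b)x^{(q)}$.

\begin{theorem}\label{thm_ccz}
Let $F:\LL^t\to\LL^t$ be a $q$-semiquadratic APN function with $t\ge2$, $tl$ even and
$l\ge16tk$. If a matrix in $\GL(2t,\LL)$ maps the graph of $F$ to the graph of a
permutation, then $\LL^t$ is the sum of two $\LL$-subspaces on both of which
$\det M(b)$ vanishes.
\end{theorem}

Some comments on these statements are in order.
\begin{itemize}
\item In Theorem \ref{thm_main}, one component is enough for the conclusion, and $F$
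need not have the subfield property. For example, let $t$ be even and let $l\ge16t$
be odd. Then $x_1^3+\dots+x_t^3$ is not a coordinate of any APN map on $\LL^t$ given
by polynomials in the monomials $x_ix_j$ and $x_ix_j^2$ linearly.

\item The function $\kappa$ is equivalent to a function of the shape in both parts of
Theorem \ref{thm_butterfly}, with $\LL=\f{8}$ in the first part and $\LL=\f{2}$ in the
second. Thus there are two ways of enlarging the S-box of $\kappa$, and both are
covered. It also follows that some lower bound on $l$ is necessary.

\item The S-boxes in Part (2) include all the APN permutations of \cite{GK}
(see Remark \ref{rem_gk}). Their components are singular forms, so Part (2) does not
follow from Theorem \ref{thm_main}.

\item For $(q,q)$-biprojective functions the results of \cite{CPT,Gologlu} are sharper
than ours, since they hold for every $l>3$. We do not know of earlier results of this
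kind that allow an arbitrary number of variables.

\item We do not settle the existence of APN permutations in even dimension, and we do
not classify semiquadratic APN functions. Our results need $l$ to be large. Theorem
\ref{thm_ccz} does not treat arbitrary $\f{2}$-linear transformations of the graph,
and it leaves open the case in which the two subspaces exist.
\end{itemize}

Absolutely irreducible components are a standard means of showing that a polynomial is
not APN over large fields, see for instance \cite{AMR,HM}. There they are applied to
the equation that defines the APN property. We work with a different variety, that of
the pairs $(b,a)$ in which $a$ lies in the radical of the component indexed by $b$.
For an APN function this is the graph of the ortho-derivative \cite{CCP}, so it has
room for only one large rational component. We write down a polynomial $\eps$ that is
constant on each component. It is modelled on the squaring map of the extraspecial
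groups that van der Geer and van der Vlugt \cite{GV} attached to quadratic forms in
one variable. The half of a butterfly then supplies smooth rational points at which
$\eps$ has a forbidden value.

Section \ref{sec_2} recalls the notions we use. Section \ref{sec_3} introduces the
variety of pairs and the polynomial $\eps$. Section \ref{sec_4} contains a point
count and a lemma on cross-product permutations. The theorems are proved in
Section \ref{sec_5}.

\section{Preliminaries}\label{sec_2}

A function $F:\f{2}^n\to\f{2}^n$ is \textbf{APN} if $F(x+a)+F(x)=c$ has at most two
solutions for every $a\ne0$ and every $c$. A \textbf{component} of $F$ is its
composition with a nonzero linear functional. A Boolean function is \textbf{balanced}
if it takes both values equally often. All components of a permutation are balanced.

\subsection{Radicals}
Let $f:\f{2}^n\to\f{2}$ be quadratic with $f(0)=0$. Its \textbf{radical} is
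\[
\Rad f=\{a \ : \ f(x+a)+f(x)+f(a)=0\text{ for all }x\}.
\]
The following facts are classical.

\begin{lemma}\label{lem_rad}
We have $\dim\Rad f\equiv n\pmod 2$. The restriction of $f$ to $\Rad f$ is linear, and
it is nonzero if and only if $f$ is balanced.
\end{lemma}

Let $F:\LL^t\to\LL^t$ have type $(q,J,e)$. We index its components by the nonzero
$b\in\LL^t$, setting
\[
f_b(x)=\tr\bigl(b^{(2^e)}\cdot F(x)\bigr).
\]
For semiquadratic maps we always take $J=1$ and $e=0$.

\begin{definition}
A \textbf{pair} of $F$ is a point $(b,a)\in\LL^t\times\LL^t$ with $b\ne0$, $a\ne0$ and
$a\in\Rad f_b$.
\end{definition}

Put $B(a,x)=F(x+a)+F(x)+F(a)$, and let $N(F)$ be the number of two-dimensional
$\f{2}$-subspaces on which $B$ vanishes. Then $F$ is APN if and only if $N(F)=0$. The
next lemma is a form of a well-known criterion \cite{BCCL}.

\begin{lemma}\label{lem_pairs}
The number of pairs of $F$ is $Q^t-1+6N(F)$. If $F$ is APN, then every $a\ne0$ occurs
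in exactly one pair.
\end{lemma}

\begin{proof}
Fix $a\ne0$. We have $a\in\Rad f_b$ if and only if the functional defining $f_b$
annihilates the image of $B(a,\cdot)$. This happens for $|\Ker B(a,\cdot)|-1$ nonzero
values of $b$. The kernel contains $0$ and $a$, and its other elements $x$ are those
for which $(a,x)$ is an ordered basis of a subspace counted by $N(F)$. Each such
subspace has six ordered bases.
\end{proof}

\subsection{Equivalence and butterflies}
Two functions are \textbf{$\CCZ$-equivalent} \cite{CCZ} if an $\f{2}$-affine bijection
maps the graph of one to the graph of the other. This preserves the APN property.

Suppose that $F(x,y)=(H(x,y),G(x,y))$, where $H$ is bijective in $x$ for every $y$ and
$G$ is bijective in $y$ for every $x$. Then
\[
(H(x,y),y)\mapsto(x,G(x,y))
\]
is a permutation that is $\CCZ$-equivalent to $F$. The butterflies of
\cite{PUB,CDP,LTYW} are the case
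\[
H(x,y)=(x+\alpha y)^{q+1}+\beta y^{q+1},\qquad G(x,y)=H(y,x),
\]
over a binary field of odd degree. For $\beta\ne0$, a change of variables turns $H$
into $x^{q+1}+\beta y^{q+1}$, so these functions have the shape in Theorem
\ref{thm_butterfly} (1). The point of the construction is that the permutation
property is automatic, and only the APN property of $F$ has to be decided.

\section{The variety of pairs}\label{sec_3}

In this section $F:\LL^t\to\LL^t$ has type $(q,J,e)$, and $w=\max(e,kJ)$. For
$c,m\in\LL$ and $0\le u\le e$ we have
$\tr(b_i^{2^e}c\,m^{2^u})=\tr(b_i^{2^{e-u}}c^{2^{-u}}m)$. Applying this to every
monomial of $F$ gives
\begin{equation}\label{eq_comp}
f_b(x)=\tr\Bigl(\sum_{h=0}^J x^TM_h(b)\,x^{(q^h)}\Bigr),
\end{equation}
where the entries of the $t\times t$ matrices $M_h(b)$ are polynomials in $b$ over
$\LL$ of degree at most $2^e$. If $F$ is semiquadratic, then $M_0=0$ and $M_1(b)=M(b)$
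is linear in $b$.

\begin{lemma}\label{lem_unique}
Let $2kJ<l$. If $f_b(x)=\tr(x^TMx^{(q^J)})$ for all $x\in\LL^t$, then $M_J(b)=M$ and
$M_h(b)=0$ for $0<h<J$.
\end{lemma}

\begin{proof}
For $h\ge1$, the reduced polynomial of $\tr(c\,x_ix_j^{q^h})$ is
$\sum_u c^{2^u}x_i^{2^u}x_j^{2^{u+kh}}$, with $u$ and $u+kh$ read modulo $l$. Since
$0<kh<l/2$, each of these monomials determines $i$, $j$, $h$ and $u$, and none of them
arises from a term with $h=0$. Now compare coefficients.
\end{proof}

Define a vector of $t$ polynomials in the $2t$ variables $(b,a)$ by
\begin{equation}\label{eq_R}
R(b,a)=\sum_{h=0}^J\Bigl(\bigl(M_h(b)a^{(q^h)}\bigr)^{(q^J)}
+\bigl(M_h(b)^Ta\bigr)^{(q^{J-h})}\Bigr).
\end{equation}
Let $X$ be its zero set over the algebraic closure of $\LL$. Each entry of $R$ has
degree at most
\begin{equation}\label{eq_deg}
q^J(2^e+q^J)\le 2^{2w+1}\le 2^{3w}.
\end{equation}

\begin{lemma}\label{lem_X}
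The pairs of $F$ are the $\LL$-rational points of $X$ with $b\ne0$ and $a\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq_comp}, the sum $f_b(x+a)+f_b(x)+f_b(a)$ is the trace of
\[
\sum_{h=0}^J\bigl(x^TM_h(b)a^{(q^h)}+a^TM_h(b)x^{(q^h)}\bigr).
\]
In the $h$-th summand, raise the first term to the power $q^J$ and the second to the
power $q^{J-h}$. The trace does not change, and it becomes
$\tr(x^{(q^J)}\cdot R(b,a))$. This vanishes for all $x$ if and only if $R(b,a)=0$.
\end{proof}

\subsection{A polynomial that is constant on components}
Put $m_h=a^TM_h(b)a^{(q^h)}$, and define
\[
\eps(b,a)=\sum_{h=1}^J\ \sum_{i=J-h}^{J-1}m_h^{q^i}.
\]

\begin{lemma}\label{lem_eps}
We have the following.
\begin{enumerate}
\item The polynomial $\eps$ is constant on every irreducible component of $X$.
\item If $F$ is semiquadratic, then $\tr(\eps(b,a))=f_b(a)$ for all $b,a\in\LL^t$.
\item If $J$ is odd and $b$ is as in Lemma \ref{lem_unique}, then
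$\tr(\eps(b,a))=f_b(a)$ for all $a\in\LL^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inner sums telescope in $\eps^q+\eps$. Together with \eqref{eq_R}, this gives
\[
\eps^q+\eps=\sum_{h=0}^J\bigl(m_h^{q^J}+m_h^{q^{J-h}}\bigr)=a^{(q^J)}\cdot R(b,a),
\]
where the summand with $h=0$ is zero. Thus $\eps$ maps $X$ into the finite set
$\f{q}$, which proves Part (1). In Part (2) we have $\eps=m_1=b\cdot F(a)$. In Part (3)
we have $m_h=0$ for $0<h<J$, so $\tr(\eps)=J\,\tr(m_J)=f_b(a)$.
\end{proof}

\subsection{Smooth points}
\begin{definition}
A pair is \textbf{transversal} if the Jacobian matrix of $R$ has rank $t$ at it.
\end{definition}

\begin{lemma}\label{lem_trans}
Let $(b,a)$ be a pair of $F$.
\begin{enumerate}
\item If $M_J(b)$ is nonsingular, then $(b,a)$ is transversal.
\item If $F$ is semiquadratic and $(b,a)$ is not transversal, then there is a nonzero
$z\in\LL^t$ with
\[
M(b)z=0\qquad\text{and}\qquad a^TM(\gamma)z=0\ \text{ for all }\gamma\in\LL^t.
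\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every term of \eqref{eq_R} other than $M_J(b)^Ta$ is a vector of $q$-th powers, and so
has zero differential. The Jacobian of $R$ with respect to $a$ is therefore
$M_J(b)^T$, which gives Part (1). In the semiquadratic case, the full differential is
$(\gamma,v)\mapsto M(\gamma)^Ta+M(b)^Tv$. If it is not surjective, take $z\ne0$
orthogonal to its image.
\end{proof}

\section{Further lemmas}\label{sec_4}

\subsection{Counting pairs}
We use two estimates from \cite{CM}. The second is an explicit Lang--Weil bound
\cite[Theorem 7.1]{CM}.

\begin{lemma}\label{lem_cm}
Let $Y$ be an affine variety over $\LL$ of dimension $d$ and degree $\delta$.
\begin{enumerate}
\item We have $|Y(\LL)|\le\delta Q^d$.
\item If $Y$ is absolutely irreducible, $d>0$ and $Q>2(d+1)\delta^2$, then
\[
\bigl|\,|Y(\LL)|-Q^d\,\bigr|\le(\delta-1)(\delta-2)Q^{d-1/2}+5\delta^{13/3}Q^{d-1}.
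\]
\end{enumerate}
\end{lemma}

The next proposition turns one transversal pair into many pairs. It does not assume
that $F$ is APN.

\begin{proposition}\label{prop_many}
Let $t\ge2$, and let $F$ have type $(q,J,e)$ with $l\ge16tw$, where $w=\max(e,kJ)$. If
$(b_0,a_0)$ is a transversal pair, then $F$ has more than $\frac34Q^t$ pairs $(b,a)$
with $\eps(b,a)=\eps(b_0,a_0)$.
\end{proposition}

\begin{proof}
By the Jacobian criterion, $X$ is smooth of dimension $t$ at $(b_0,a_0)$. Exactly one
irreducible component $Y$ of $X$ passes through this point, and $\dim Y=t$. The Galois
group of $\LL$ permutes the components and fixes the point. Hence $Y$ is an absolutely
irreducible variety defined over $\LL$.

Put $D=2^{3tw}$, so that $D\ge64$ and $Q\ge D^{16/3}$. By \eqref{eq_deg} and the
B\'ezout inequality \cite{Heintz}, the degree $\delta$ of $Y$ is at most $D$. Since
$Q/D^2\ge2^{10tw}>2(t+1)$, Lemma \ref{lem_cm} (2) applies and gives
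\[
|Y(\LL)|\ge Q^t\bigl(1-D^{-2/3}-5D^{-1}\bigr)\ge\tfrac{55}{64}Q^t .
\]

It remains to discard the points with $a=0$ or $b=0$. Choose a coordinate of $a$ that
is nonzero at $a_0$. Its zero set meets $Y$ in a variety of dimension at most $t-1$
and degree at most $\delta$. By Lemma \ref{lem_cm} (1), at most $\delta Q^{t-1}$ points
of $Y(\LL)$ have $a=0$. The same holds for $b=0$, and $2\delta Q^{t-1}<Q^t/64$. Thus
more than $\frac34Q^t$ points of $Y(\LL)$ are pairs by Lemma \ref{lem_X}. They all have
the same value of $\eps$ by Lemma \ref{lem_eps} (1).
\end{proof}

\subsection{Cross-product permutations}
Let $l$ be odd and $C\in\GL(3,\LL)$. Write $Tw=Cw^{(q)}$, and suppose that
$P(w)=w\times Tw$ is an APN permutation of $\LL^3$. Its components are
$\tr(\det(b,w,Tw))$.

\begin{remark}\label{rem_gk}
The functions of \cite{GK} have coordinates
\[
x^{q+1}+\alpha y^qz+\beta x^qy+\gamma x^qz,\qquad
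\alpha y^{q+1}+z^qx+\beta z^qy+\gamma x^qy,\qquad z^{q+1}+x^qy,
\]
with $\alpha\ne0$. This vector equals
$(y,\,z,\,x+\beta y)\times(z^q,\,x^q,\,\alpha y^q+\gamma x^q)$, so it has the above form
in the variable $w=(y,z,x+\beta y)$.
\end{remark}

For every $w\ne0$, the vectors $w,Tw,T^2w$ form a basis of $\LL^3$. Indeed, $w$ and
$Tw$ are independent because $P(w)\ne P(0)$. If their span were $T$-invariant, then $P$
would map this plane into the line spanned by $w\times Tw$, which is impossible for a
permutation.

Since $3l$ is odd, every component of $P$ has a nonzero radical. By Lemma
\ref{lem_pairs}, the component indexed by $b\ne0$ has exactly one nonzero radical
vector $a(b)$, and $b\mapsto a(b)$ permutes $\LL^3\setminus\{0\}$. The components are
balanced, so Lemma \ref{lem_rad} gives
\begin{equation}\label{eq_one}
\tr\bigl(\det(b,a(b),Ta(b))\bigr)=1 .
\end{equation}

\begin{lemma}\label{lem_bilinear}
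Let $l\ge3k+2$, and let $N$ be a nonzero $3\times3$ matrix over $\LL$. Then
$a(b)^TNb\ne0$ for some $b\ne0$.
\end{lemma}

\begin{proof}
We first express $b$, up to a scalar, in terms of $a=a(b)$. Put $u(x)=\det(b,x,Ta)$, and
write $\det(b,a,Tx)=v(x)^q$. Both $u$ and $v$ are $\LL$-linear. As $a$ lies in the
radical, we have $\tr(u(x)+v(x))=0$ for all $x$, and hence $u=v$. By \eqref{eq_one},
$u(a)\ne0$. Therefore
\[
\Pi=\Ker u=\langle b,Ta\rangle=T^{-1}\langle b,a\rangle
\]
is a plane. Write $a=Tz$. Then $\Pi$ contains $z$ and $T^2z$, so
$\Pi=\langle z,T^2z\rangle$. Moreover $b$ lies in $\Pi$ and in
$T\Pi=\langle Tz,T^3z\rangle$. These two planes are distinct, and the nonzero vector
\[
p(z)=\det(z,T^2z,T^3z)\,Tz+\det(z,T^2z,Tz)\,T^3z
\]
lies in both. Hence $b$ is a nonzero multiple of $p(z)$.

Now suppose that $a(b)^TNb=0$ for all $b\ne0$. Then the polynomial
$\Theta(z)=(Tz)^TN\,p(z)$ vanishes on $\LL^3$. Its degree is at most
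$1+2q+q^2+q^3<4q^3\le Q$, so $\Theta$ is the zero polynomial. We have
$\Theta(z)=z\cdot U(z)$, where
\[
U(z)=\bigl((Tz)^TN\,Tz\bigr)\,(T^2z\times T^3z)+\bigl((Tz)^TN\,T^3z\bigr)\,(T^2z\times Tz).
\]
The entries of $U$ are polynomials in $z_1^q,z_2^q,z_3^q$. Thus
$U_i=\partial\Theta/\partial z_i=0$ for each $i$.

For nonzero $z\in\LL^3$, the two cross products in $U(z)$ are linearly independent,
because $Tz,T^2z,T^3z$ is a basis. It follows that $w^TN\,T^2w=0$ for all $w\in\LL^3$.
Write $T^2w=C'w^{(q^2)}$ with $C'$ nonsingular. The nine monomials $w_iw_j^{q^2}$ are
distinct and have degree less than $Q$. Hence $NC'=0$, a contradiction.
\end{proof}

\section{The nonexistence results}\label{sec_5}

\subsection{Proof of Theorem \ref{thm_main}}
Let $f_b(x)=\tr(x^TMx^{(q^J)})$ be the given component. Since $tl$ is even and $f_b$
is balanced, Lemma \ref{lem_rad} shows that $\Rad f_b$ has dimension at least two and
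that $f_b$ is a nonzero linear function on it. Choose nonzero $a_0,a_1\in\Rad f_b$ with
$f_b(a_0)=0$ and $f_b(a_1)=1$.

By Lemma \ref{lem_unique}, $M_J(b)=M$ is nonsingular. So $(b,a_0)$ and $(b,a_1)$ are
transversal pairs by Lemma \ref{lem_trans} (1). By Lemma \ref{lem_eps} (3), the values
of $\eps$ at these pairs have different traces, and hence are different. Proposition
\ref{prop_many} now gives two disjoint sets of pairs, each of size greater than
$\frac34Q^t$. By Lemma \ref{lem_pairs},
\[
N(F)>Q^t/12 .
\]
In particular, $F$ is not APN. \qed

\begin{remark}
The last inequality shows that the failure is not confined to a few directions. Also,
raising the coordinates of a $q$-semiquadratic map to the power $Q/q$ gives a
$(Q/q)$-semiquadratic map with the same components. For semiquadratic maps with
$0<k<l$, the bound $l\ge16tk$ in Theorem \ref{thm_main} can therefore be replaced by
$l\ge16t\min(k,l-k)$.
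\end{remark}

\subsection{The case of Gold S-boxes}
We prove Theorem \ref{thm_butterfly} (1). The number $t$ is a sum of an even number of
odd degrees, so it is even. Let $\KK$ be one of the fields $\KK_j$, and let $(\beta_i)$
be an $\LL$-basis of $\KK$. In the corresponding coordinates,
\[
\tr_{\KK/\LL}\bigl(c\,x^{q^J+1}\bigr)=\sum_{i,i'}\tr_{\KK/\LL}\bigl(c\,\beta_i\beta_{i'}^{q^J}\bigr)\,x_ix_{i'}^{q^J}.
\]
It follows that $F$ has type $(q,J,e)$. If $c\ne0$, the matrix of this form is
nonsingular, since $(\beta_i^{q^J})$ is again an $\LL$-basis of $\KK$ and the trace form
is nondegenerate.

Take any component of the first part of $F$. As the maps $\Lambda_j$ are surjective,
it equals
\[
\sum_{j=1}^r\tr_{\KK_j/\f{2}}\bigl(c_jx_j^{q^J+1}\bigr)
\]
with all $c_j\ne0$. This is $\tr(x^TMx^{(q^J)})$ for a nonsingular block diagonal
matrix $M$. It is balanced, because $\KK_1$ has odd degree over $\f{2}$ and so
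$x_1\mapsto x_1^{q^J+1}$ permutes $\KK_1$. Theorem \ref{thm_main} shows that $F$ is not
APN. \qed

\subsection{The case of triprojective S-boxes}
Here the components coming from the S-boxes are singular. We first show that for
semiquadratic maps a single transversal pair can suffice.

\begin{proposition}\label{prop_single}
Let $F:\LL^t\to\LL^t$ be $q$-semiquadratic with $t\ge2$, $tl$ even and $l\ge16tk$. If
$F$ has a transversal pair $(b,a)$ with $f_b(a)=1$, then $F$ is not APN.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_many} and Lemma \ref{lem_eps} (2), more than $\frac34Q^t$
pairs $(b',a')$ satisfy $f_{b'}(a')=1$. A nonzero radical has dimension $d\ge2$ by
Lemma \ref{lem_rad}. A linear function on it takes the value $1$ on at most a
proportion $2^{d-1}/(2^d-1)\le\frac23$ of its nonzero vectors. So $F$ has more than
$\frac98Q^t$ pairs, and $N(F)>0$ by Lemma \ref{lem_pairs}.
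\end{proof}

We now prove Theorem \ref{thm_butterfly} (2). Write the coordinates of $G$ as
\[
G_j(x,y)=x^TA_jx^{(q)}+x^TB_jy^{(q)}+y^TB_j'x^{(q)}+y^TA_j'y^{(q)},\qquad j=1,2,3.
\]
If all $B_j$ and $B_j'$ are zero, then $F(x,y)=F(x,0)+F(0,y)$ and $F$ is not APN.
Exchanging $x$ with $y$ and multiplying the first half of $F$ by $\Lambda^{-1}$
exchanges the roles of $B_j$ and $B_j'$. So we may assume that $B_j\ne0$ for some $j$,
which we fix.

Apply Lemma \ref{lem_bilinear} to $P_1$ and the nonzero matrix
$B_jC_2^{-1}\Lambda^T$. We get $b\ne0$ such that the radical vector $a=a(b)$ of $P_1$
satisfies
\begin{equation}\label{eq_choice}
a^TB_jC_2^{-1}\Lambda^Tb\ne0 .
\end{equation}
The component of $F$ indexed by $(b,0)$ is
\[
f_{(b,0)}(x,y)=\tr\bigl(\det(b,x,C_1x^{(q)})+\det(\Lambda^Tb,y,C_2y^{(q)})\bigr).
\]
The vector $(a,0)$ lies in its radical, and $f_{(b,0)}(a,0)=1$ by \eqref{eq_one}. By
Proposition \ref{prop_single}, it suffices to show that this pair is transversal.

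Suppose that it is not, and let $z=(z_1,z_2)\ne0$ be given by Lemma \ref{lem_trans} (2).
The condition $M((b,0))z=0$ says that
\[
C_1z_1=\mu b\qquad\text{and}\qquad C_2z_2=\nu\Lambda^Tb
\]
for some $\mu,\nu\in\LL$. The second condition of the lemma, with $\gamma=(c,0)$, gives
$\mu\det(c,a,b)=0$ for all $c\in\LL^3$. By \eqref{eq_one}, the vectors $a$ and $b$ are
independent. Hence $\mu=0$, so $z_1=0$ and $\nu\ne0$. Now choose $\gamma$ with
$\gamma\cdot F=G_j$. We obtain
\[
0=a^TB_jz_2=\nu\,a^TB_jC_2^{-1}\Lambda^Tb,
\]
which contradicts \eqref{eq_choice}. \qed

\subsection{Proof of Theorem \ref{thm_ccz}}
Write the given matrix in $t\times t$ blocks, with block rows $(\Lambda_1,\Lambda_2)$
and $(\Lambda_3,\Lambda_4)$. Then $\Lambda_1x+\Lambda_2F(x)$ and
$\Lambda_3x+\Lambda_4F(x)$ are permutations of $\LL^t$. The matrix is nonsingular, so
the row spaces of $\Lambda_2$ and $\Lambda_4$ together span $\LL^t$. We show that
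$\det M(b)$ vanishes on the first of them. The argument for the second is the same.

Let $b=\Lambda_2^Tc$ and $u=\Lambda_1^Tc$, and suppose that $M(b)$ is nonsingular. Then
$c\ne0$, so for every nonzero $\lambda\in\LL$ the function
\[
x\mapsto\tr\bigl(\lambda^{-q-1}(b\cdot F(x)+u\cdot x)\bigr)
\]
is balanced. Substituting $\lambda x$ for $x$, we see that $f_b(x)+\tr(\mu\,u\cdot x)$
is balanced for every nonzero $\mu\in\LL$.

Since $F$ is APN, Theorem \ref{thm_main} shows that $f_b$ is not balanced. So $f_b$
vanishes on its radical. By Lemma \ref{lem_rad}, the function $\tr(\mu\,u\cdot x)$ is
then nonzero on $\Rad f_b$ for every $\mu\ne0$. This means that $x\mapsto u\cdot x$ maps
$\Rad f_b$ onto $\LL$, and hence $|\Rad f_b|\ge Q$.

On the other hand, by \eqref{eq_R} the elements of $\Rad f_b$ solve the system
\[
M(b)^Ta=\bigl(M(b)a^{(q)}\bigr)^{(q)}
\]
of $t$ equations of degree $q^2$ in $a$. Its Jacobian $M(b)^T$ is nonsingular, so all
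solutions are isolated. By the B\'ezout inequality, $|\Rad f_b|\le q^{2t}<Q$, a
contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AMR} Y. Aubry, G. McGuire, and F. Rodier, \emph{A few more functions that are
not APN infinitely often}, Contemp. Math. \textbf{518} (2010), 23--31.

\bibitem{BS} D. Bartoli and P. St\u{a}nic\u{a}, \emph{Infinite families of APN
permutations in constrained trivariate classes over $\mathbb{F}_{2^m}$},
arXiv:2603.15146.

\bibitem{Bellini} E. Bellini, \emph{Testing CCZ-equivalence to permutations via
projections of Walsh zero spaces, with applications to APN functions},
arXiv:2611.10269.

\bibitem{BCCL} T. P. Berger, A. Canteaut, P. Charpin, and Y. Laigle-Chapuy, \emph{On
almost perfect nonlinear functions over $\mathbb{F}_2^n$}, IEEE Trans. Inform. Theory
\textbf{52} (2006), 4160--4170.

\bibitem{BDMW} K. A. Browning, J. F. Dillon, M. T. McQuistan, and A. J. Wolfe,
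\emph{An APN permutation in dimension six}, Contemp. Math. \textbf{518} (2010), 33--42.

\bibitem{CM} A. Cafure and G. Matera, \emph{Improved explicit estimates on the number
of solutions of equations over a finite field}, Finite Fields Appl. \textbf{12} (2006),
155--185.

\bibitem{CCP} A. Canteaut, A. Couvreur, and L. Perrin, \emph{Recovering or testing
extended-affine equivalence}, arXiv:2103.00078.

\bibitem{CDP} A. Canteaut, S. Duval, and L. Perrin, \emph{A generalisation of Dillon's
APN permutation with the best known differential and nonlinear properties for all
fields of size $2^{4k+2}$}, IEEE Trans. Inform. Theory \textbf{63} (2017).

\bibitem{CPT} A. Canteaut, L. Perrin, and S. Tian, \emph{If a generalised butterfly is
APN then it operates on 6 bits}, Cryptogr. Commun. \textbf{11} (2019).

\bibitem{Carlet} C. Carlet, \emph{Open questions on nonlinearity and on APN functions},
Arithmetic of Finite Fields, Lecture Notes in Comput. Sci. \textbf{9061}, Springer, 2015.

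\bibitem{CCZ} C. Carlet, P. Charpin, and V. Zinoviev, \emph{Codes, bent functions and
permutations suitable for DES-like cryptosystems}, Des. Codes Cryptogr. \textbf{15}
(1998), 125--156.

\bibitem{CL} B. Chase and P. Lison\v{e}k, \emph{Kim-type APN functions are affine
equivalent to Gold functions}, arXiv:2009.05937.

\bibitem{GV} G. van der Geer and M. van der Vlugt, \emph{Reed--Muller codes and
supersingular curves. I}, Compositio Math. \textbf{84} (1992), 333--367.

\bibitem{Gologlu} F. G\"olo\u{g}lu, \emph{Classification of $(q,q)$-biprojective APN
functions}, arXiv preprint, June 2022.

\bibitem{GK} F. G\"olo\u{g}lu and L. K\"olsch, \emph{Triprojective almost perfect
nonlinear permutations and functions}, arXiv:2605.17545.

\bibitem{Heintz} J. Heintz, \emph{Definability and fast quantifier elimination in
algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

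\bibitem{HM} F. Hernando and G. McGuire, \emph{Proof of a conjecture on the sequence of
exceptional numbers, classifying cyclic codes and APN functions}, J. Algebra
\textbf{343} (2011), 78--92.

\bibitem{LTYW} Y. Li, S. Tian, Y. Yu, and M. Wang, \emph{On the generalization of
butterfly structure}, IACR Trans. Symmetric Cryptol. (2018).

\bibitem{PUB} L. Perrin, A. Udovenko, and A. Biryukov, \emph{Cryptanalysis of a theorem:
decomposing the only known solution to the big APN problem}, CRYPTO 2016; full version,
IACR ePrint 2016/539.

\end{thebibliography}

\end{document}
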